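# The Second-Order Sum Rate of Gaussian Interference Channels with Noisy Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Short-packet links that share a band usually treat each other's signals as noise. Under the noisy-interference conditions this practice is known to achieve the sum capacity of the Gaussian interference channel. We show that it is also optimal to second order, provided that the codewords are drawn from the power shells. For any number of users and any average error probability $\epsilon\in(0,1)$, we determine the $1/\sqrt n$ term of the largest sum rate in terms of an explicit dispersion matrix. The strong converse for the sum capacity follows. For two users, the result covers the interior of the noisy-interference regime, the one-sided channel with weak interference, and part of the mixed regime.

Achievability follows the power-shell method that MolavianJazi and Laneman developed for the multiple access channel. The main contribution is the converse, which shows that every near-optimal code has a subcode whose information densities obey the same central limit theorem as those of random power-shell codes.

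## I. Introduction

Wireless links with tight delay constraints often operate close to one another, and their receivers rarely try to decode the neighboring transmissions. For long blocks this design is well justified. If the cross gains of a Gaussian interference channel satisfy the *noisy-interference* conditions, then treating interference as noise achieves the sum capacity [4]–[7]. The proofs use Fano's inequality and require a vanishing error probability. They leave open whether structured codebooks or better receivers can reduce the penalty for a finite blocklength.

For a single link, this penalty is governed by the channel dispersion [2], [3]. For the interference channel, Le, Tan and Motani [8] found the second-order region under strictly very strong interference, where each receiver removes the interference at no cost. Fong and Tan [10] proved a strong converse under strong interference. Scarlett, Tan and Durisi [9] computed the dispersion of nearest-neighbor decoding with random codebooks, including the case of power-shell interferers. Their result describes one ensemble and one decoder, and is not a converse for all codes. More recently, Tan obtained exact second-order results for the Gaussian multiple access and broadcast channels [13]–[15]. To our knowledge, neither the second-order term nor the strong converse has been established in the noisy-interference regime.

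This paper establishes both. Independent power-shell codebooks, with each receiver treating interference as noise, attain the optimal second-order sum rate. The relevant quantity is the probability that at least one receiver is in outage. The outages are dependent, because all receivers see the same inner products between codewords.

As an example, take two users with unit powers and cross gains of magnitude $0.4$. Each user's dispersion is $0.354$ nats², compared with $0.463$ for i.i.d. Gaussian codebooks. The cross-dispersion is $+0.034$ if the two gains have the same sign and $-0.034$ otherwise. The sum capacity does not depend on these signs, but the second-order term does.

Our starting point is the method of MolavianJazi and Laneman [1]. They draw codewords from the power shells, measure them against Gaussian reference distributions, control the resulting change of measure, and apply a central limit theorem (CLT) to inner products. In a converse we cannot choose the codebooks, so the change-of-measure terms may be large and the inner products need not be Gaussian. We show that, after expurgation, these terms are deterministic up to $o(\sqrt n)$ and cannot increase the sum rate. We also show that the inner products of any near-optimal code are asymptotically Gaussian.

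Section II reviews the methods on which we build. Section III states and proves the results, and Section IV concludes. The proofs of four technical propositions are in the Appendices.

## II. Background on Achievability and Converse Methods

Logarithms are natural. Vectors lie in $\mathbb R^n$, and $W$, with or without indices, denotes a standard Gaussian vector. We write $O_P(x_n)$ for a random variable that is bounded in probability after division by $x_n$. Constants $c$ are positive, may change from line to line, and depend neither on $n$ nor on the code.

### A. Power-Shell Random Coding

A codeword drawn uniformly from the shell $\|x\|^2=nP$ has no energy fluctuation, but its output distribution is not a product. In [1], the decoder uses the information density of an i.i.d. Gaussian input instead. The confusion probability is then multiplied by the supremum of the ratio of the two output densities, which is bounded [1, Prop. 2]. The outage probability is evaluated by writing each codeword as a normalized Gaussian vector.

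### B. Genie-Aided Converses

The converses in [4]–[7] give each receiver a noisy copy of its own codeword. The added noise is correlated with the channel noise in such a way that the copy is useless when the inputs are Gaussian. An entropy-power argument then shows that non-Gaussian inputs lose more at their own receivers than they gain at the others. We use the same genie. These arguments compare expectations, however, and we need comparisons that hold with high probability.

### C. Gaussian Inequalities

We use four standard facts. Facts 3 and 4 are applied only to finite mixtures of Gaussians with covariance $\sigma^2I$, $\sigma^2<1$. For such a vector $\xi$, let $f$ be its density relative to $\mathcal N(0,I)$, and let $d=\mathbb E\log f(\xi)$.

**Fact 1** (Poincaré inequality [19]). For smooth $h$, $\operatorname{Var}h(x+\sqrt vW)\le v\,\mathbb E\|\nabla h(x+\sqrt vW)\|^2$.

**Fact 2** (Talagrand's inequality [20]). If $S$ has divergence $D$ from $\mathcal N(0,\sigma^2I)$, it can be coupled with $G\sim\mathcal N(0,\sigma^2I)$ so that $\mathbb E\|S-G\|^2\le2\sigma^2D$.

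**Fact 3** (Entropy dissipation [19, Ch. 5]). Let $f_t$ be the relative density of $\xi_t=e^{-t}\xi+\sqrt{1-e^{-2t}}\,W$, and let $J_t=\mathbb E\|\nabla\log f_t(\xi_t)\|^2$. The divergence of $\xi_t$ from $\mathcal N(0,I)$ has derivative $-J_t$, and $J_t$ is nonincreasing. Hence $tJ_t\le d$.

**Fact 4** (Föllmer's drift [17], [18]). One can realize $\xi=\mathsf B_1+\int_0^1u_t\,dt$, where $\mathsf B$ is a Brownian motion and $u$ is a martingale in the same filtration with $u_1=\nabla\log f(\xi)$. Moreover,
$$
\log f(\xi)=\int_0^1\langle u_t,d\mathsf B_t\rangle+\frac12\int_0^1\|u_t\|^2dt,\qquad \mathbb E\int_0^1\|u_t\|^2dt=2d .
$$

Several of these tools have been used in earlier converses. The Poincaré inequality is applied to information densities in [11], [12], and transportation inequalities are applied to the interference channel in [16]. The closest second-order arguments are Tan's. His multiple access converses use a spectral decomposition of the codebooks [13], [14], and his broadcast converse uses Ornstein–Uhlenbeck dissipation [15].

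## III. Gaussian Interference Channel

### A. System Model and Main Results

Over $n$ uses of the $K$-user Gaussian interference channel, receiver $k$ observes
$$
Y_k=X_k+\sum_{j\ne k}a_{kj}X_j+Z_k,
$$
where the $Z_k$ are independent standard Gaussian vectors. In an $(n,M_1,\dots,M_K,\epsilon)$ code, the messages are independent and uniform, and user $k$ has $M_k$ codewords, each with $\|x_k\|^2\le nP_k$. Receiver $k$ estimates message $k$ from $Y_k$. The probability that at least one receiver errs is at most $\epsilon$. For weights $\mu_k>0$, let $R_\mu^*(n,\epsilon)$ be the supremum of $\frac1n\sum_k\mu_k\log M_k$ over all such codes.

Put $a_{kk}=1$ and
$$
N_k=1+\sum_{j\ne k}a_{kj}^2P_j,\qquad T_k=P_k+N_k,\qquad C_k=\frac12\log\frac{T_k}{N_k}.
$$
For $j<l$, let
$$
b_k^{jl}=\begin{cases}a_{kj}a_{kl}/T_k,&k\in\{j,l\},\\[2pt] -a_{kj}a_{kl}P_k/(T_kN_k),&k\notin\{j,l\}.\end{cases}
$$
The *dispersion matrix* $\mathbf V$ has entries
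$$
V_{kk'}=\sum_{j<l}b_k^{jl}b_{k'}^{jl}P_jP_l+1\{k=k'\}\left[\frac{P_k}{T_k^2}+\frac{P_k^2(2N_k-1)}{2T_k^2N_k^2}\right].\tag{1}
$$
It is positive definite. With vector inequalities understood entrywise, define
$$
\Psi(\ell)=\Pr[\mathcal N(0,\mathbf V)\ge\ell],\qquad L_\mu(\epsilon)=\max\Big\{\sum_k\mu_k\ell_k:\ \Psi(\ell)\ge1-\epsilon\Big\}.
$$
The maximum is attained, because the feasible set is closed and bounded above in each coordinate.

**Theorem 1.** *Suppose there exist $\rho_1,\dots,\rho_K\in(0,1)$ such that, with $v_k=N_k^2/\rho_k^2$ and $\nu_k=N_k-\rho_k^2$, every $k$ satisfies*
$$
\sum_{j\ne k}a_{kj}^2v_j<1-\rho_k^2,\qquad\quad \sum_{j\ne k}\frac{\mu_ja_{jk}^2}{\nu_j}<\frac{\mu_k}{P_k+v_k}.\tag{2}
$$
*Then, for every $\epsilon\in(0,1)$,*
$$
R_\mu^*(n,\epsilon)=\sum_k\mu_kC_k+\frac{L_\mu(\epsilon)}{\sqrt n}+o\!\left(\frac1{\sqrt n}\right).\tag{3}
$$

With unit weights, (2) is the $K$-user noisy-interference condition of Shang, Kramer and Chen [7], with strict inequalities. It then holds for all nearby weights as well. For a symmetric channel with cross gain $a$, the choice $\rho_k^2=1/2$ reduces it to $2\sqrt{K-1}\,|a|\,(1+(K-1)a^2P)<1$.

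Since (3) holds for every $\epsilon<1$, the error probability tends to one at any fixed weighted sum rate above $\sum_k\mu_kC_k$.

**Corollary 1** (Two users). *Let $K=2$ and $\mu=(1,1)$.*

*(a) If $|a_{12}|(1+a_{21}^2P_1)+|a_{21}|(1+a_{12}^2P_2)<1$, then (3) holds with*
$$
V_{kk}=\frac{P_kN_k}{T_k^2}+\frac{P_k^2(2N_k-1)}{2T_k^2N_k^2},\qquad V_{12}=\frac{a_{12}a_{21}P_1P_2}{T_1T_2}.
$$
*This includes the one-sided channel $a_{12}=0$, $|a_{21}|<1$.*

*(b) If $|a_{21}|<1$ and $a_{12}^2(1+a_{21}^2P_1)>1+P_1$, then (3) holds with $C_k$ and $\mathbf V$ computed as if $a_{12}=0$.*

*Remark.* The diagonal of $\mathbf V$ is the power-shell dispersion of [9]. For two users, $\Psi$ is strictly increasing in $V_{12}$. Thus, in part (a), cross gains of equal sign give a strictly larger second-order term than gains of opposite sign.

### B. Key Elements of the Proof

#### 1) Modified Information Density and CLT for Inner Products

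Let $g$ denote densities under independent inputs $X_k\sim\mathcal N(0,P_kI)$. As in [1], we use the corresponding information density for arbitrary inputs:
$$
\tilde\imath_k=\log\frac{g(Y_k|X_k)}{g(Y_k)}=nC_k+\frac{\|Y_k\|^2}{2T_k}-\frac{\|Y_k-X_k\|^2}{2N_k}.
$$
Expanding the squares gives
$$
\tilde\imath_k=nC_k+\sqrt n\,B_k+\frac{\|X_k\|^2-nP_k}{2T_k}-\frac{P_k}{2T_kN_k}\sum_{j\ne k}a_{kj}^2\big(\|X_j\|^2-nP_j\big),\tag{4}
$$
where
$$
\sqrt n\,B_k=\sum_{j<l}b_k^{jl}\langle X_j,X_l\rangle+\frac{\langle X_k,Z_k\rangle}{T_k}-\frac{P_k}{2T_kN_k}\Big(2\sum_{j\ne k}a_{kj}\langle X_j,Z_k\rangle+\|Z_k\|^2-n\Big).\tag{5}
$$
The next proposition, proved in Appendix A, is used in both directions of Theorem 1.

**Proposition 1.** *Suppose that $\langle X_j,X_l\rangle/n\to P_j1\{j=l\}$ in probability.*

*(a) Let $W_1,\dots,W_K$ be independent of each other and of the inputs. Consider the variables $\langle X_j,W_l\rangle$ for all $j,l$, the variables $\langle W_j,W_l\rangle$ for $j<l$, and the variables $\|W_l\|^2-n$, each divided by $\sqrt n$. Their joint conditional characteristic function given the inputs converges in probability to that of independent centered Gaussians with variances $P_j$, $1$ and $2$, respectively.*

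*(b) If, in addition, the variables $\langle X_j,X_l\rangle/\sqrt n$, $j<l$, converge jointly in distribution to independent $\mathcal N(0,P_jP_l)$ variables, then $(B_1,\dots,B_K)$ converges in distribution to $\mathcal N(0,\mathbf V)$.*

#### 2) Change of Measure for Power-Shell Inputs

The ratio in the next proposition is in fact bounded [1, Prop. 2]. The weaker statement is enough here, and its short proof is in Appendix B.

**Proposition 2.** *If $X$ is uniform on $\|x\|^2=nP$, the density of $X+\sqrt NW$ is everywhere at most $c\sqrt n$ times that of $\mathcal N(0,(P+N)I)$.*

#### 3) Change of Measure for Arbitrary Codebooks

Fix $P>0$ and $0<v<v'$. For a random vector $X$, let
$$
S=X+\sqrt v\,W,\qquad S'=S+\sqrt{v'-v}\,W''.
$$
Let $\Delta$ be the logarithm of the density of $S$ relative to $\mathcal N(0,(P+v)I)$. Let $\Delta'$ be the logarithm of the density of $S'$ relative to $\mathcal N(0,(P+v')I)$. Put $D=\mathbb E\Delta(S)$ and $D'=\mathbb E\Delta'(S')$.

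The channel from $S$ to $S'$ maps the first Gaussian reference to the second. Therefore
$$
0\le D'\le D,\qquad \mathbb E\,e^{\Delta'(S')-\Delta(S)}=1.\tag{6}
$$

Any codebook can be split into classes with small covariance on which these log-likelihood ratios concentrate. The size lost by a class is charged to the energy of its mean, which carries no information. The construction, given in Appendix C, is related to wringing [22] and to low-entropy decompositions of measures [23].

**Proposition 3.** *Let $\lambda=n^{-1/4}\log n$, with $n$ large. Given $M$ codewords on the shell $\|x\|^2=nP$, all but a fraction $2/n$ of the messages can be divided into classes with the following properties.*

*For a class $A$, let $m$ be its mean codeword, let $e=\|m\|^2$, and let $X$ be the codeword of a uniform message in $A$ minus $m$. Define $\Delta,\Delta',D,D'$ from this $X$, and put $\omega_A=\lambda e+n^{1/8}\sqrt{1+e+D}$. Then:*

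1. $\log|A|\ge\log M-\lambda e-5\log n$;
2. $\mathbb E[XX^{\mathsf T}]\preceq2n^{1/4}I$ *and* $\mathbb E[\nabla\Delta'(S')\nabla\Delta'(S')^{\mathsf T}]\preceq c\,n^{1/4}I$;
3. $\mathbb E|\Delta'(S')-D'|\le c\,\omega_A$ *and* $\mathbb E|\Delta(S)-D|\le c\,(\omega_A+\sqrt n)$.

#### 4) An Entropy-Power Inequality in Probability

The interference is a sum of independent codewords, and we need an upper tail bound for its log-likelihood ratio. We obtain one in Appendix D by following Lehec's proof of the Shannon–Stam inequality [18] along sample paths.

**Proposition 4.** *Let $\xi_1,\dots,\xi_q$ be independent mixtures as in Section II-C, with relative densities $f_j$ and divergences $d_j$. Suppose that, for some $\alpha\ge0$ and $\beta\ge1$,*
$$
\mathbb E|\log f_j(\xi_j)-d_j|\le\alpha,\qquad \mathbb E[\nabla\log f_j(\xi_j)\nabla\log f_j(\xi_j)^{\mathsf T}]\preceq\beta I.
$$
*Let $\xi=c_0W+\sum_{j\ge1}c_j\xi_j$, where $W$ is independent of the $\xi_j$ and $\sum_{j\ge0}c_j^2=1$. Then the relative density $f$ of $\xi$ satisfies*
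$$
\mathbb E\Big(\log f(\xi)-\sum_{j\ge1}c_j^2d_j\Big)^+\le1+\alpha+c\sqrt{\beta\textstyle\sum_jd_j},
$$
*where $c$ depends only on $q$.*

### C. Non-Asymptotic Bounds

**Theorem 2** (Achievability). *Let the $X_k$ be independent and uniform on their power shells, and let*
$$
\kappa_k=\sup_y\frac{\mathbb E\,g(y|X_k)}{g(y)},
$$
*where $g$ refers to receiver $k$. For any thresholds $\gamma_k>0$, there is a code whose error probability is at most*
$$
\Pr\Big[\bigcup_k\{\tilde\imath_k\le\log\gamma_k\}\Big]+\sum_k\frac{\kappa_kM_k}{\gamma_k}.\tag{7}
$$

*Proof.* Draw all codewords independently from the shells. Receiver $k$ selects the first codeword whose modified information density exceeds $\log\gamma_k$. A wrong codeword is independent of $Y_k$. By Markov's inequality, given $Y_k=y$ it passes the test with probability at most $\kappa_k/\gamma_k$. The union bound gives (7) on average over the codebooks, and hence for some choice of them. ∎

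For the converse, write $Z_k=\rho_kW_k+\sqrt{1-\rho_k^2}\,W_k'$ with independent $W_k,W_k'$, and define
$$
S_k=X_k+\sqrt{v_k}\,W_k,\qquad U_k=\sum_{j\ne k}a_{kj}X_j+\sqrt{1-\rho_k^2}\,W_k'.
$$
Thus $Y_k=X_k+\rho_kW_k+U_k$. For a given code, let $\Delta_k$ be the logarithm of the density of $S_k$ relative to $\mathcal N(0,(P_k+v_k)I)$. Let $\Lambda_k$ be the logarithm of the density of $U_k$ relative to $\mathcal N(0,\nu_kI)$.

**Theorem 3** (Converse). *For any code, with or without a power constraint, the probability that all receivers are correct is at most*
$$
\Pr\Big[\bigcap_k\big\{\tilde\imath_k+\Lambda_k(U_k)-\Delta_k(S_k)>\log(M_k/n)\big\}\Big]+\frac Kn.\tag{8}
$$

*Proof.* Under Gaussian inputs, $S_k-Y_k$ is uncorrelated with $X_k$. It is also uncorrelated with $Y_k-X_k$, because $\rho_k\sqrt{v_k}=N_k$. It is therefore independent of $(X_k,Y_k)$, and
$$
\frac{g(s,y|x)}{g(s,y)}=\frac{g(y|x)}{g(y)}\qquad\text{for all }s,y,x.
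$$

Now consider the actual code. Given $X_k$, the pair $(S_k,Y_k)$ is an invertible affine function of the independent pair $(W_k,U_k)$. Its conditional density is therefore $p(s,y|x)=g(s,y|x)e^{\Lambda_k(u)}$, where $u$ is the corresponding value of $U_k$. Choose the reference probability density $q(s,y)=g(s,y)e^{\Delta_k(s)}$. Then
$$
\log\frac{p(S_k,Y_k|X_k)}{q(S_k,Y_k)}=\tilde\imath_k+\Lambda_k(U_k)-\Delta_k(S_k).
$$

We finish as in the Verdú–Han bound [21]. The decoding regions of receiver $k$ are disjoint, so the probability that it is correct and $p\le M_kq/n$ is at most $1/n$. A union bound over $k$ gives (8). ∎

### D. Second-Order Achievability

#### 1) Coding on Independent Power Shells

Let $\ell^*$ attain $L_\mu(\epsilon)$, and fix $\eta>0$. Apply Theorem 2 with
$$
M_k=\big\lfloor\exp\{nC_k+\sqrt n(\ell_k^*-\eta)\}\big\rfloor,\qquad\gamma_k=nM_k.
$$

#### 2) Evaluation of the Outage Probability

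On the shells, (4) reads $\tilde\imath_k=nC_k+\sqrt nB_k$. Following [1], write $X_j=\sqrt{nP_j}\,W_j/\|W_j\|$. The CLT for the inner products $\langle W_j,W_l\rangle$ and the law of large numbers for the norms verify the hypotheses of Proposition 1(b). The outage probability therefore tends to $1-\Psi(\ell^*-\eta\mathbf 1)<\epsilon$.

#### 3) Evaluation of the Confusion Probability

Proposition 2 with $N=N_k$ gives $\kappa_k\le c\sqrt n$. The last term of (7) is thus $O(1/\sqrt n)$.

#### 4) Completion

For large $n$, the error probability is below $\epsilon$. Since $\eta$ is arbitrary, the lower bound in (3) follows.

### E. Second-Order Converse

Suppose that, for some $\eta>0$ and infinitely many $n$, there are codes with error probability at most $\epsilon$ and
$$
\sum_k\mu_k\log M_k\ge n\sum_k\mu_kC_k+\sqrt n\,(L_\mu(\epsilon)+\eta).\tag{9}
$$
Append one symbol, ignored by the decoders, to bring every codeword onto its power shell. This changes the right side of (9) by $O(1)$. After reducing $\eta$ and renaming the blocklength, we may assume that $\|x_k\|^2=nP_k$ for all codewords.

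#### 1) Passing to a Centered Subcode

Choose constants $v_k'>v_k$ such that (2) still holds with $v'$ in place of $v$ and with the same $\rho_k$ and $\nu_k$. Apply Proposition 3 to each codebook with parameters $(P_k,v_k,v_k')$. By averaging, there are classes $A_1,\dots,A_K$ on whose product all receivers are correct with probability at least $1-\epsilon-2K/n$.

Restrict the code to this product, so that the messages remain independent. Subtract the class means $m_k$ from the codewords. The receivers can add the corresponding constants back, so the error probability is unchanged. From now on, $X_k$, $\Delta_k$, $\Delta_k'$, $D_k$, $D_k'$ and $\Lambda_k$ refer to this centered subcode, while $M_k$ remains the original size.

Put
$$
e_k=\|m_k\|^2,\qquad F=\sum_k(e_k+D_k),\qquad\omega=\lambda F+n^{1/8}\sqrt{1+F}.
$$
We have $F=O(n)$, because $e_k\le nP_k$ and convexity of divergence gives $D_k=O(n)$. Since the original codewords lie on the shell, property 2 of Proposition 3 gives
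$$
\|X_k\|^2-nP_k=-e_k-2\langle X_k,m_k\rangle=-e_k+O_P(\omega).\tag{10}
$$
The same property and independence give $\mathbb E\langle X_j,X_l\rangle^2\le2n^{5/4}P_j$ for $j\ne l$. Hence
$$
\langle X_j,X_l\rangle=O_P(n^{5/8})\quad(j\neq l),\qquad\sqrt n\,B_k=O_P(n^{5/8}).\tag{11}
$$

#### 2) Evaluation of the Change-of-Measure Terms

Property 3 and Markov's inequality applied to (6) give
$$
\Delta_k(S_k)\ge D_k'-O_P(\omega),\qquad\Delta_k(S_k)=D_k+O_P(\omega+\sqrt n).\tag{12}
$$

To bound $\Lambda_k$, let $\xi_j=S_j'/\sqrt{P_j+v_j'}$ and $c_{kj}=a_{kj}\sqrt{(P_j+v_j')/\nu_k}$. Then $U_k/\sqrt{\nu_k}$ has the same distribution as $c_{k0}W+\sum_{j\ne k}c_{kj}\xi_j$, where
$$
c_{k0}^2=\frac1{\nu_k}\Big(1-\rho_k^2-\sum_{j\ne k}a_{kj}^2v_j'\Big).
$$
This number is positive by the first condition in (2), and the squared coefficients sum to one. Properties 2 and 3 allow us to apply Proposition 4 with $\alpha=O(\omega)$, $\beta=O(n^{1/4})$ and $d_j=D_j'$. We obtain
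$$
\Lambda_k(U_k)\le\sum_{j\ne k}c_{kj}^2D_j'+O_P(\omega).\tag{13}
$$

Collect the deterministic terms in
$$
\theta_k=-\frac{e_k}{2T_k}-D_k'+\sum_{j\ne k}\left(\frac{P_ka_{kj}^2}{2T_kN_k}\,e_j+c_{kj}^2D_j'\right).
$$
Apply Theorem 3 to the subcode, and use property 1, (4), (10), (12) and (13). With probability at least $1-\epsilon-o(1)$, the following hold for all $k$ simultaneously:
$$
\log M_k\le nC_k+\theta_k+\sqrt nB_k+O_P(\omega),\tag{14}
$$
$$
\log M_k\le nC_k+\theta_k-(D_k-D_k')+\sqrt nB_k+O_P(\omega+\sqrt n).\tag{15}
$$

The shifts $\theta_k$ cannot raise the weighted sum rate. Indeed,
$$
\sum_k\mu_k\theta_k=-\sum_k\frac{e_k}2\left[\frac{\mu_k}{T_k}-\sum_{j\ne k}\frac{\mu_ja_{jk}^2P_j}{T_jN_j}\right]-\sum_kD_k'\left[\mu_k-(P_k+v_k')\sum_{j\ne k}\frac{\mu_ja_{jk}^2}{\nu_j}\right].
$$
The second bracket is positive by the second condition in (2). The first is positive by the same condition, since $T_k<P_k+v_k$ and $P_j/(T_jN_j)<1/\nu_j$. Therefore
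$$
\sum_k\mu_k\theta_k\le-c\sum_k(e_k+D_k').\tag{16}
$$

#### 3) Near-Gaussianity of the Subcode

Take the weighted sum of (15). The resulting inequality holds on an event whose probability is bounded away from zero. On a part of that event with positive probability, all the $O_P$ terms are at most a fixed multiple of their scales. Using (9), (11), (16) and $D_k\ge D_k'$, we get the deterministic bound
$$
F\le c\,(\omega+n^{5/8}).
$$
Since $F=O(n)$, we have $\omega\le\lambda F+O(n^{5/8})$. Since $\lambda\to0$, it follows that
$$
F=O(n^{5/8}),\qquad\omega=O(n^{7/16}).\tag{17}
$$

#### 4) Evaluation of the Outage Probability

By (10), (11) and (17), $\langle X_j,X_l\rangle/n\to P_j1\{j=l\}$ in probability. We now verify the additional hypothesis of Proposition 1(b).

Use Fact 2, independently for each user, to couple $S_j$ with $G_j\sim\mathcal N(0,(P_j+v_j)I)$ so that $\mathbb E\|S_j-G_j\|^2=O(n^{5/8})$. For $j\ne l$,
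$$
\langle S_j,S_l\rangle-\langle G_j,G_l\rangle=\langle S_j-G_j,S_l\rangle+\langle G_j,S_l-G_l\rangle.
$$
Each term on the right is an inner product of independent vectors. Since $\mathbb E[S_lS_l^{\mathsf T}]\preceq cn^{1/4}I$, each has second moment $O(n^{7/8})=o(n)$. Thus the variables $\langle S_j,S_l\rangle/\sqrt n$, $j<l$, converge jointly to independent centered Gaussians with variances $(P_j+v_j)(P_l+v_l)$.

On the other hand,
$$
\langle S_j,S_l\rangle=\langle X_j,X_l\rangle+\sqrt{v_l}\langle X_j,W_l\rangle+\sqrt{v_j}\langle W_j,X_l\rangle+\sqrt{v_jv_l}\langle W_j,W_l\rangle.
$$
Consider the sum of the last three terms, divided by $\sqrt n$, for each pair $j<l$. By Proposition 1(a), given the inputs these sums converge jointly to independent centered Gaussians with variances $v_lP_j+v_jP_l+v_jv_l$.

The joint characteristic function of the variables $\langle S_j,S_l\rangle/\sqrt n$ therefore equals, up to $o(1)$, that of the variables $\langle X_j,X_l\rangle/\sqrt n$ times a fixed nonzero Gaussian factor. Dividing by this factor shows that the latter variables converge to independent $\mathcal N(0,P_jP_l)$ variables. Proposition 1(b) now gives
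$$
(B_1,\dots,B_K)\to\mathcal N(0,\mathbf V)\quad\text{in distribution.}\tag{18}
$$

#### 5) Completion

Put
$$
\ell_k^{(n)}=\frac{\log M_k-nC_k-\theta_k-n^{0.45}}{\sqrt n}.
$$
By (14) and (17), $\Pr[B\ge\ell^{(n)}]\ge1-\epsilon-o(1)$. The limit in (18) has a continuous distribution function, so the convergence is uniform over orthants. Hence
$$
\Psi(\ell^{(n)})\ge1-\epsilon-o(1).
$$
By (9) and (16),
$$
\sum_k\mu_k\ell_k^{(n)}\ge L_\mu(\epsilon)+\eta-o(1).
$$
The first inequality bounds each coordinate of $\ell^{(n)}$ from above, and the second then bounds each from below. Any limit point $\ell$ satisfies $\Psi(\ell)\ge1-\epsilon$ and $\sum_k\mu_k\ell_k\ge L_\mu(\epsilon)+\eta$. This contradicts the definition of $L_\mu(\epsilon)$ and proves Theorem 1. ∎

### F. Specialization to Two Users

For Corollary 1(a), choose $\rho_1^2+\rho_2^2=1$ with $\rho_1^2>|a_{21}|N_1$ and $\rho_2^2>|a_{12}|N_2$. The hypothesis makes this possible. For $j\ne k$, we then have $a_{kj}^2v_j<1-\rho_k^2$, which is the first condition in (2). Adding $a_{kj}^2P_j$ to both sides gives $a_{kj}^2(P_j+v_j)<\nu_k$, which is the second. The entries of $\mathbf V$ follow from (1).

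For achievability in part (b), use the codebooks designed for $a_{12}=0$. Receiver 1 first decodes message 2 from $Y_1/a_{12}$, using the rule of Theorem 2 with noise variance $(1+P_1)/a_{12}^2<N_2$. The corresponding information density is $nC'+O_P(\sqrt n)$ with $C'>C_2$, so this step fails with probability $o(1)$. The receiver then subtracts the interference and proceeds as before.

For the converse in part (b), reveal message 2 to receiver 1. This gives a code for the channel with $a_{12}=0$, except that the first decoder may depend on message 2. The form of the decoders matters only in Theorem 3. When $a_{12}=0$, the distribution of $(S_1,Y_1)$ given message 1 does not depend on message 2. The proof of Theorem 3 for $k=1$ therefore applies conditionally on message 2, and the converse of part (a) carries over. ∎

## IV. Conclusion

Under the strict noisy-interference conditions, we have determined the second-order sum rate of the Gaussian interference channel for any number of users. Power-shell codebooks with receivers that treat interference as noise attain it, and the strong converse holds for the sum capacity. The converse works by showing that a near-optimal code, after expurgation, has the same Gaussian fluctuations as a random power-shell code.

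The results do not cover equality in (2), separate error constraints for the individual receivers, or the third-order term.

## Appendix A: Proof of Proposition 1

Condition on the inputs, and rotate so that they are supported on the first $K$ coordinates. The variables $\langle X_j,W_l\rangle/\sqrt n$ are then jointly Gaussian and involve only the first $K$ coordinates of the $W_l$. Their covariances are $1\{l=l'\}\langle X_j,X_{j'}\rangle/n$, which converge to the stated values.

Deleting these coordinates changes each remaining variable by $O_P(n^{-1/2})$. After the deletion, the remaining variables are independent of the first group. They form a normalized sum of i.i.d. vectors whose entries are uncorrelated, with variances $1$ and $2$. The ordinary CLT proves (a).

For (b), apply (a) with $W_l=Z_l$. The normalized inner products and squared norms in (5) then converge jointly to independent Gaussians. The first sum in (5) contributes the first term of (1). The remaining terms involve only $Z_k$, and they contribute
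$$
\frac{P_k}{T_k^2}+\frac{P_k^2\,[4(N_k-1)+2]}{4T_k^2N_k^2}
$$
to the $k$th diagonal entry. This is the second term of (1). ∎

## Appendix B: Proof of Proposition 2

Let $\Theta$ be uniform on the unit sphere. The density of $r\Theta+\sqrt NW$ is
$$
p_r(y)=(2\pi N)^{-n/2}e^{-(\|y\|^2+r^2)/(2N)}\,\mathbb E\cosh\big(r\langle\Theta,y\rangle/N\big).
$$
The expectation is nondecreasing in $r$. Hence $p_r\ge e^{-1/(2N)}p_{\sqrt{nP}}$ whenever $nP\le r^2\le nP+1$.

The density of $\mathcal N(0,(P+N)I)$ is the mixture of the $p_r$ in which $r^2/P$ is chi-squared with $n$ degrees of freedom. By Stirling's formula, the range $nP\le r^2\le nP+1$ has probability at least $c/\sqrt n$. The claim follows. ∎

## Appendix C: Proof of Proposition 3

*Construction.* Let $\Delta^\circ$ be the function $\Delta$ for the full, uncentered codebook, and put $\delta^\circ(x)=\mathbb E\Delta^\circ(x+\sqrt vW)$. Define $\delta^{\circ\prime}$ in the same way with $v'$. All codewords have norm $\sqrt{nP}$, so $|\Delta^\circ(y)|\le c(n+\|y\|^2)$. Thus $\delta^\circ$ and $\delta^{\circ\prime}$ are $O(n)$ on the codebook.

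Group the messages by the integer parts of these two functions. For large $n$ there are at most $n^3$ cells. Discard the cells with fewer than $M/n^4$ messages, which removes at most a fraction $1/n$ of all messages.

Within each remaining cell, extract classes successively. Let $R$ be the set of messages not yet assigned. As long as $R$ contains at least a fraction $1/n$ of the cell, take as the next class a nonempty $A\subseteq R$ that maximizes
$$
\log|A|+\lambda\|m_A\|^2,
$$
where $m_A$ is the mean codeword of $A$. Discard what is left at the end. In total, at most a fraction $2/n$ of the messages is discarded.

*Property 1.* Comparing $A$ with $R$ gives $\log|A|+\lambda e\ge\log|R|\ge\log M-5\log n$.

*Property 2.* Fix a unit vector $z$. Split $A$ according to $\lfloor\langle x,z\rangle\rfloor$ into at most $n$ nonempty parts $A_i$, with relative sizes $\pi_i$. Maximality gives
$$
\log\pi_i+\lambda\big(\|m_{A_i}\|^2-\|m_A\|^2\big)\le0.
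$$
Averaging with weights $\pi_i$ yields
$$
\lambda\sum_i\pi_i\|m_{A_i}-m_A\|^2\le-\sum_i\pi_i\log\pi_i\le\log n.
$$
The variance of $\langle X,z\rangle$ within each part is at most one. Therefore $\mathbb E\langle X,z\rangle^2\le1+\lambda^{-1}\log n\le2n^{1/4}$, which is the first claim.

Next, differentiating the mixture density gives
$$
\nabla\Delta(S)=-\frac{\mathbb E[W|S]}{\sqrt v}+\frac S{P+v}.\tag{19}
$$
The second-moment matrix of $\mathbb E[W|S]$ is at most $I$, and that of $S$ is at most $(2n^{1/4}+v)I$. The same formula with $v'$ proves the second claim.

*Property 3.* For a codeword $x$ of $A$, let $\delta(x)=\mathbb E\Delta(x-m+\sqrt vW)$. Let $p$ and $p_A$ be the densities of a codeword plus $\sqrt vW$, for the uncentered full codebook and the uncentered class, respectively. Since $\|x\|^2$ is constant,
$$
\delta(x)=\delta^\circ(x)+h(x)-\frac{\langle x-m,m\rangle}{P+v}+\text{const},\qquad h(x)=\mathbb E\log\frac{p_A}{p}(x+\sqrt vW).
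$$
We bound the three variable terms under a uniform message in $A$.

- The function $\delta^\circ$ varies by at most one on $A$.
- We have $h\le\log(M/|A|)$, and the mean of $h$ is a divergence and hence nonnegative. Thus $\mathbb E|h|\le2\log(M/|A|)\le c\,\omega_A$.
- By property 2, $\mathbb E|\langle X,m\rangle|\le\sqrt{2n^{1/4}e}\le c\,\omega_A$.

The mean of $\delta$ is $D$, so $\mathbb E|\delta-D|\le c\,\omega_A$. Applying Fact 1 conditionally on the codeword gives
$$
\mathbb E|\Delta(S)-D|\le c\,\omega_A+\sqrt{v\,\mathbb E\|\nabla\Delta(S)\|^2}.\tag{20}
$$
The same argument gives (20) for the primed quantities.

By (19), $\mathbb E\|\nabla\Delta(S)\|^2=O(n)$, which proves the bound for $\Delta$. For $\Delta'$, note that $S'/\sqrt{P+v'}$ is obtained from $S/\sqrt{P+v}$ by the flow in Fact 3, run for the fixed time $t=\frac12\log\frac{P+v'}{P+v}$. Hence $\mathbb E\|\nabla\Delta'(S')\|^2\le cD$. Since $\sqrt D\le\omega_A$, the bound for $\Delta'$ follows. ∎

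## Appendix D: Proof of Proposition 4

Realize the $\xi_j$ through independent pairs $(\mathsf B^j,u^j)$ as in Fact 4, and let $\mathsf B^0$ be a further independent Brownian motion. All integrals below are over $[0,1]$ unless indicated. In the joint filtration, $\mathsf B=\sum_{j\ge0}c_j\mathsf B^j$ is a Brownian motion. Put $u=\sum_{j\ge1}c_ju^j$ and $\zeta_t=\mathsf B_t+\int_0^tu_s\,ds$. Then $\zeta_1$ has the distribution of $\xi$.

Let $H(t,z)=\mathbb Ef(z+\sqrt{1-t}\,W)$. By Itô's formula,
$$
H(t,\zeta_t)\exp\Big\{-\int_0^t\langle u_s,d\mathsf B_s\rangle-\frac12\int_0^t\|u_s\|^2ds\Big\}
$$
is a nonnegative local martingale with initial value $\mathbb Ef(W)=1$. It is therefore a supermartingale. Consequently, the variable
$$
Q=\log f(\zeta_1)-\int\langle u,d\mathsf B\rangle-\frac12\int\|u\|^2dt
$$
satisfies $\mathbb EQ^+\le\mathbb Ee^Q\le1$.

Expand $\|u\|^2$ and use the identity in Fact 4 for each $j$. This gives
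$$
\begin{aligned}
\log f(\zeta_1)-\sum_jc_j^2d_j={}&Q+\sum_jc_j^2\big(\log f_j(\xi_j)-d_j\big)+\int\langle u,d\mathsf B\rangle\\
&-\sum_jc_j^2\int\langle u^j,d\mathsf B^j\rangle+\sum_{j<l}c_jc_l\int\langle u^j,u^l\rangle\,dt,
\end{aligned}
$$
where all sums start at one. The second term has expected absolute value at most $\alpha$. By the Itô isometry, the third and fourth terms have expected absolute value at most $c\sqrt{\sum_jd_j}$.

For the last term, the martingale property gives
$$
\mathbb E[u_t^lu_t^{l\,\mathsf T}]\preceq\mathbb E[u_1^lu_1^{l\,\mathsf T}]\preceq\beta I.
$$
By independence, $\mathbb E\langle u_t^j,u_t^l\rangle^2\le\beta\,\mathbb E\|u_t^j\|^2$. The Cauchy–Schwarz inequality then yields
$$
\mathbb E\Big|\int\langle u^j,u^l\rangle\,dt\Big|\le\sqrt{2\beta d_j}.
$$
Adding these bounds proves the proposition. ∎

## References

[1] E. MolavianJazi and J. N. Laneman, "A finite-blocklength perspective on Gaussian multi-access channels," arXiv:1309.2343, 2013.

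[2] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[3] M. Hayashi, "Information spectrum approach to second-order coding rate in channel coding," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] X. Shang, G. Kramer, and B. Chen, "New outer bounds on the capacity region of Gaussian interference channels," in *Proc. IEEE ISIT*, 2008.

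[8] S.-Q. Le, V. Y. F. Tan, and M. Motani, "A case where interference does not affect the channel dispersion," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[9] J. Scarlett, V. Y. F. Tan, and G. Durisi, "The dispersion of nearest-neighbor decoding for additive non-Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[10] S. L. Fong and V. Y. F. Tan, "A proof of the strong converse theorem for Gaussian multiple access channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[11] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[12] S. L. Fong and V. Y. F. Tan, "A proof of the strong converse theorem for Gaussian broadcast channels via the Gaussian Poincaré inequality," arXiv:1509.01380, 2015.

[13] V. Y. F. Tan, "Second-order asymptotics for the Gaussian multiple-access channel at corner points," arXiv:2608.18231, 2026.

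[14] V. Y. F. Tan, "Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face," arXiv:2609.18013, 2026.

[15] V. Y. F. Tan, "Second-order asymptotics for the scalar Gaussian broadcast channel," arXiv:2611.01583, 2026.

[16] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[17] H. Föllmer, "An entropy approach to the time reversal of diffusion processes," in *Stochastic Differential Systems*, Springer, 1985.

[18] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.*, vol. 49, 2013.

[19] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[20] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

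[21] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[22] R. Ahlswede, "An elementary proof of the strong converse theorem for the multiple-access channel," *J. Combin. Inform. System Sci.*, vol. 7, 1982.

[23] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Related Fields*, vol. 176, 2020.
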